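\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cHZ}{c_{\operatorname{HZ}}}
\newcommand{\Bs}{\operatorname{Bs}}

\begin{document}

\title{Hofer--Zehnder capacity, moment graphs and linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act on a compact K\"ahler manifold with attractive fixed points. We show that a function on the fixed points can be approximated by invariant Hamiltonians without fast periodic orbits if and only if it is $1$-Lipschitz on the weighted moment graph. Hence the Hofer--Zehnder capacity is at least the diameter of this graph. This covers all symplectic toric manifolds and all invariant complex submanifolds of flag manifolds. The proof rests on a lower bound for the capacity of an arbitrary projective manifold in terms of chains of linear systems. We use these bounds to compute the capacity of the toric manifolds of nestohedra and of all conic-connected manifolds.
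\end{abstract}

\maketitle

\section{Introduction}

Since Gromov's non-squeezing theorem \cite{Gromov}, symplectic capacities have been the standard measures of the size of a symplectic manifold. The capacity of Hofer and Zehnder \cite{HZ} is defined through dynamics. Call a smooth function $H$ on a closed symplectic manifold $(X,\w)$ \emph{slow} if its Hamiltonian flow has no nonconstant periodic orbit of period less than one. Then
\[
\cHZ(X,\w)=\sup\{\max H-\min H : H\text{ is slow}\}.
\]
Upper bounds come from holomorphic spheres through two points \cite{Lu}. A lower bound requires a Hamiltonian all of whose periodic orbits are under control, and the usual supply consists of moment maps of circle actions \cite{HwangSuh, Bimmermann, Caviedes}.

Suppose that a torus acts on $X$. The \emph{moment graph} has the fixed points as vertices and the invariant spheres as edges, and each edge is weighted by its area. Caviedes Castro \cite{Caviedes} bounded the capacity of a coadjoint orbit from above by the diameter of this graph, which in that case is the Bruhat graph. His lower bound holds for any Hamiltonian circle action with isolated fixed points. It is the oscillation of the moment map divided by the largest isotropy weight. He observed that it never exceeds the area of a chain of invariant spheres from the minimum to the maximum.

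In this paper we show that, for a large class of manifolds, the area of the shortest chain is itself a lower bound. In fact the metric of the moment graph can be recovered from Hamiltonian dynamics. Following Brion \cite{Brion}, call a fixed point \emph{attractive} if its isotropy weights lie in an open half-space. Equivalently, it is isolated and maps to a vertex of the moment polytope.

\begin{theorem}\label{main}
Let $(X,\w)$ be a compact connected K\"ahler manifold with a holomorphic Hamiltonian action of a compact torus $T$, all of whose fixed points are attractive. Let $d_\w$ be the path metric of its weighted moment graph $\Gamma$. For a function $f:X^T\to\R$ the following are equivalent.
\begin{enumerate}
\item $|f(p)-f(q)|\le d_\w(p,q)$ for all $p,q\in X^T$.
\item For every $\eps>0$ there is a slow $T$-invariant Hamiltonian $H$ with $|H(p)-f(p)|<\eps$ for all $p\in X^T$.
\end{enumerate}
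In particular
\[
d_\w(p,q)=\sup\{H(q)-H(p): H\text{ slow and $T$-invariant}\},
\]
and
\begin{equation}\label{diam}
\cHZ(X,\w)\ \ge\ \operatorname{diam}(\Gamma,d_\w).
\end{equation}
\end{theorem}

The hypothesis holds for every symplectic toric manifold. There $\Gamma$ is the edge graph of the Delzant polytope, weighted by lattice length. It also holds for flag manifolds, and it passes to products and to invariant complex submanifolds. So it holds for smooth Schubert varieties and for regular semisimple Hessenberg varieties, with any invariant K\"ahler form.

We deduce Theorem \ref{main} from a statement that needs no symmetry. By a \emph{valuation} $v$ on a projective manifold $X$ we always mean the order of vanishing along a prime divisor on a smooth projective birational model over $X$. For a nonzero space $F$ of sections of a line bundle, let $v(F)$ be the minimum of $v$ on $F\setminus\{0\}$.

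\begin{theorem}\label{linear}
Let $X$ be a connected projective manifold, $L$ an ample line bundle and $\w$ a K\"ahler form in the class $c_1(L)$. Let $F_0,\dots,F_m$ be nonzero subspaces of $H^0(X,L)$ such that $F_0$ has no base point and $F_1$ has a base point. Let $c_1,\dots,c_m>0$. Suppose that for every valuation $v$ and every $j\ge1$
\begin{equation}\label{growth}
v(F_{j-1})=v(F_j)=0\qquad\text{or}\qquad v(F_j)\ge v(F_{j-1})+c_j .
\end{equation}
Then $\cHZ(X,\w)\ge c_1+\dots+c_m$.
\end{theorem}

Combined with Lu's upper bound, these theorems give exact values. For $I\subset\{0,\dots,n\}$, let $\Delta_I\subset\R^{n+1}$ be the convex hull of the basis vectors $e_i$, $i\in I$.

\begin{theorem}\label{exact}
\begin{enumerate}
\item Let $\Delta=\sum_{|I|\ge2}y_I\Delta_I$ be a Delzant polytope, where all $y_I\ge0$ and $y_{\{0,\dots,n\}}>0$. Its toric manifold has capacity $\sum_I y_I$, which is the diameter of its moment graph.
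\item Let $X\subset\C\PP^N$ be a connected complex submanifold of dimension at least two that is not a linear subspace. Give it the Fubini--Study form for which lines have area one. Then $\cHZ(X)\ge2$. Equality holds if two general points of $X$ lie on a possibly reducible conic in $X$.
\end{enumerate}
\end{theorem}

The first part covers the nestohedra of connected building sets \cite{Postnikov}, among them permutohedra, associahedra and cyclohedra. The second covers the conic-connected manifolds of \cite{IR}, for example $n$-dimensional complete intersections with $2\sum(d_i-1)\le n$.

The inequality \eqref{diam} can be strict (Remark \ref{strict}), so we do not obtain a formula for the capacity of every manifold in Theorem \ref{main}. We also do not know whether that theorem holds for non-K\"ahler manifolds, or in the presence of non-attractive fixed points.

The reader may compare our method with the use of degenerations to bound the Gromov width from below, by Kaveh \cite{Kaveh}, Witt Nystr\"om \cite{WN}, and Fang, Littelmann and Pabiniak \cite{FLP}. For that purpose one may discard the singular locus of the limit. Here we cannot, since a single fast orbit near it would spoil the Hamiltonian. The gradient estimate that we use near this locus is of the \L ojasiewicz type employed by Harada and Kaveh \cite{HK}. Lemma \ref{descent} is an analogue of the fact that a local optimum of a valuated matroid is a global one \cite{DW}.

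Section \ref{conv} fixes conventions and recalls Lu's theorem. Section \ref{geom} describes actions with attractive fixed points. Section \ref{graph} proves a descent property of their moment graphs. Section \ref{degen} constructs slow Hamiltonians from a degeneration, and Section \ref{systems} deduces Theorem \ref{linear}. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{exact} in Section \ref{comp}.

\section{Hofer--Zehnder capacity and Gromov--Witten invariants}\label{conv}

Circle actions have period one. The Fubini--Study form $\w_{FS}$ gives area one to a line. With these conventions, $\sum a_k|z_k|^2/\sum|z_k|^2$ generates the circle action on projective space with weights $a_k$, up to orientation. If $H$ is slow for $\w$ and $c>0$, then $cH$ is slow for $c\w$.

Two cohomologous $T$-invariant K\"ahler forms on a compact complex manifold are joined by a segment of such forms. By Moser's argument they are related by a $T$-equivariant isotopy, and this isotopy does not move isolated fixed points. So in Theorems \ref{main} and \ref{linear} we may replace $\w$ by any invariant K\"ahler form in its class.

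The following theorem is used only in Section \ref{comp}.

\begin{theorem}[Lu {\cite[Corollary 1.19]{Lu}}, see also {\cite[Theorem 1.2]{Usher}}]\label{Lu}
Let $(X,\w)$ be a closed symplectic manifold. Suppose that a genus zero Gromov--Witten invariant $\operatorname{GW}_\beta([\mathrm{pt}],[\mathrm{pt}],a_0,\dots,a_k)$ is nonzero for some classes $a_i$ of even degree. Then $\cHZ(X,\w)\le\w(\beta)$.
\end{theorem}

\section{Geometry of actions with attractive fixed points}\label{geom}

In this section and the next, $X$ is as in Theorem \ref{main} and has complex dimension $n\ge1$. A generic element of $\mathfrak t$ gives a holomorphic vector field with finitely many zeros. Hence $H^{i,j}(X)=0$ for $i\ne j$ \cite{CL}. It follows that $X$ is projective and that rational classes are dense in its K\"ahler cone. The complexified torus $T_\C$ acts algebraically, and every line bundle has a linearizable power.

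Each $p\in X^T$ has an invariant Zariski open neighbourhood $U_p$ that is equivariantly isomorphic to $T_pX$ \cite{BB, Brion}. Choose coordinates $z_1,\dots,z_n$ on $U_p$ that are eigenfunctions, with weights $\alpha_1,\dots,\alpha_n$. Since $p$ is attractive, it lies in the closure of every orbit in $U_p$. Every orbit closure in $X$ contains a fixed point, so the sets $U_p$ cover $X$.

\begin{lemma}\label{gkm}
The weights $\alpha_1,\dots,\alpha_n$ are pairwise linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\alpha_1$ and $\alpha_2$ are proportional. Let $Y$ be the component through $p$ of the fixed set of the identity component of $\ker\alpha_1$. It is a compact K\"ahler manifold of complex dimension at least two, on which $T$ acts through a circle. By attractiveness, the weights of this circle at any fixed point of $Y$ all have the same sign. So its moment map is a Morse function with no critical point of index two. This contradicts $H^2(Y;\R)\ne0$.
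\end{proof}

Thus the one-dimensional orbits in $U_p$ are the punctured coordinate axes. The closure of the $i$-th axis contains one more fixed point $q_i$. It meets $U_{q_i}$ in an axis, so it is a smooth rational curve.

Fix a very ample linearized line bundle $L$. For each $p\in X^T$ choose a $T$-eigenvector $s_p\in H^0(X,L)$ with $s_p(p)\ne0$.

\begin{lemma}\label{chart}
We have $\{s_p\ne0\}=U_p$. In particular $s_p$ vanishes at every other fixed point, and the sections $s_p$ have no common zero.
\end{lemma}

\begin{proof}
The set $Y=\{s_p\ne0\}$ is open, affine and invariant. It contains $p$, hence $U_p$. An invariant regular function on $Y$ is constant on $U_p$, hence constant. Invariant functions separate disjoint closed invariant subsets of $Y$, so every orbit closure in $Y$ contains $p$. Therefore $Y\subset U_p$.
\end{proof}

\section{Moment graph}\label{graph}

The \emph{moment graph} $\Gamma$ has vertex set $X^T$. Its edges are the closures of the one-dimensional $T_\C$-orbits \cite{GKM}. The metric $d_\w$ gives an edge $e$ the length $\w(e)$. The graph is connected, since a generic component of the moment map has a unique local minimum.

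\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{main}]
An edge $e$ from $p$ to $q$ is a component of the fixed set of a subtorus. So it is preserved by the flow of any invariant Hamiltonian $H$. On $e$ we have $H=h\circ\mu$, where $\mu:e\to[0,\w(e)]$ generates the rotation of period one. If $0<c<\w(e)$ and $h'(c)\neq0$, the circle $\mu^{-1}(c)$ is an orbit of period $1/|h'(c)|$. If $H$ is slow, then $|h'|\le1$, and so $|H(p)-H(q)|\le\w(e)$.
\end{proof}

The converse depends on the next lemma. Write $\ell_e=\deg L|_e$.

\begin{lemma}[Descent]\label{descent}
Let $v$ be a valuation and $p$ a fixed point with $v(s_p)>0$. Then there is an edge $e$ from $p$ to a fixed point $q$ such that
\[
v(s_q)\le v(s_p)-\ell_e .
\]
\end{lemma}

\begin{proof}
Put $o_j=v(z_j)\in\Z$. By Lemma \ref{chart} the centre of $v$ lies outside $U_p$, so some $o_j$ is negative. Consider the polyhedron
\[
P=\{\xi\in\mathfrak t:\ o_j+\alpha_j(\xi)\ge0\ \text{ for all }j\}.
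\]
It does not contain $0$, and it has nonempty interior because $p$ is attractive. Move along a segment from a generic interior point of $P$ towards $0$, and let $\xi$ be the point where the segment leaves $P$. By Lemma \ref{gkm}, exactly one inequality is an equality at $\xi$:
\[
o_i+\alpha_i(\xi)=0,\qquad o_j+\alpha_j(\xi)>0\quad(j\ne i).
\]
The $i$-th inequality fails at $0$, so $o_i\le-1$.

Let $e$ be the closure of the $i$-th axis, $q$ its other fixed point, and $\ell=\ell_e$. By Lemma \ref{chart}, the section $s_q|_e$ vanishes only at $p$, hence to order $\ell$. So the polynomial $g=s_q/s_p$ on $U_p$ contains the monomial $z_i^\ell$. Since $g$ is an eigenfunction, any other monomial $z^m$ of $g$ satisfies $\sum m_j\alpha_j=\ell\alpha_i$ and involves some $z_j$ with $j\ne i$. Therefore
\[
v(z^m)=\sum_j m_jo_j>-\sum_j m_j\alpha_j(\xi)=-\ell\,\alpha_i(\xi)=\ell o_i .
\]
Hence $v(s_q)-v(s_p)=v(g)=\ell o_i\le-\ell$.
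\end{proof}

\section{Slow Hamiltonians and degenerations}\label{degen}

In this section and the next, $X$ is any connected projective manifold with an algebraic action of $T_\C$. The torus may be trivial. Line bundles on $X$ are linearized, and $\Bs$ denotes the base locus.

\begin{prop}\label{unit}
Let $W_0,\dots,W_M$ be nonzero invariant subspaces of $H^0(X,L)$, with $\Bs W_0=\emptyset$. Suppose that for some $\delta>0$
\begin{equation}\label{mult}
v(W_{k+1})\ge(1+\delta)\,v(W_k)\qquad\text{for all $k$ and all valuations $v$}.
\end{equation}
Put $k(y)=\max\{k: y\notin\Bs W_k\}$. Let $\eta$ be an invariant K\"ahler form, $\Sigma\subset X$ a finite set, and $\eps>0$. Then there are an invariant K\"ahler form in the class $c_1(L)+[\eta]$ and an invariant Hamiltonian $K$, slow for this form, such that $|K(y)-k(y)|<\eps$ for all $y\in\Sigma$.
\end{prop}

\begin{proof}
Choose $T$-invariant Hermitian metrics on $L$ and on each $W_k$. Let $w_k(y)\in W_k^*\otimes L_y$ be evaluation at $y$, and put $n_k=|w_k|$. On a common resolution of the base ideals, $n_k$ is comparable to the norm of a section defining the fixed divisor of $W_k$. So \eqref{mult} gives a constant $C$ with
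\begin{equation}\label{norms}
n_l\le C\,n_k^{1+\delta}\qquad(k<l).
\end{equation}
Choose positive integers $b_1,\dots,b_M$ such that
\begin{equation}\label{weights}
\delta\, b_k>b_{k+1}+\dots+b_M\qquad\text{for all }k,
\end{equation}
and set $a_0=0$, $a_k=b_1+\dots+b_k$.

Let $Y=\PP(W_0^*\oplus\dots\oplus W_M^*)\times X$, with the K\"ahler form $\Omega=\w_{FS}+\eta$. Write $z_k\in W_k^*$ for the blocks of homogeneous coordinates. The function
\[
\mu=\sum a_k|z_k|^2\Big/\sum|z_k|^2
\]
generates a circle action on $Y$. Let $\xi$ be its Hamiltonian vector field. For $s\in\C^*$ define a $T$-equivariant embedding
\[
\Phi_s:X\to Y,\qquad \Phi_s(y)=\bigl([s^{-a_0}w_0(y):\dots:s^{-a_M}w_M(y)],\,y\bigr),
\]
and let $X_s$ be its image. Then $\Phi_s^*\Omega$ is an invariant K\"ahler form in the class $c_1(L)+[\eta]$. Let $X_0\subset Y$ be the set of limits of sequences of points of $X_s$ with $s\to0$.

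\smallskip
\emph{Step 1: if $z_i\neq0$ and $z_l\neq0$ at a point of $X_0$, then $|l-i|\le1$.}
Suppose that $l\ge i+2$, and take a sequence $\Phi_s(y)$ converging to the point. Put $A_k=|s|^{-a_k}n_k(y)$. Along the sequence, $A_{i+1}=O(A_i)$ and $A_{i+1}=O(A_l)$. The first estimate gives $n_{i+1}=O(|s|^{b_{i+1}})$. The second and \eqref{norms} give
\[
n_{i+1}=O\bigl(|s|^{-(a_l-a_{i+1})}\,n_{i+1}^{1+\delta}\bigr).
\]
Here $n_{i+1}\ne0$, because $n_l\ne0$. Hence $1=O(|s|^{\delta b_{i+1}-(a_l-a_{i+1})})$. The exponent is positive by \eqref{weights}, which is a contradiction.

\smallskip
\emph{Step 2: the Hamiltonian vector field $\xi_s$ of $\mu|_{X_s}$ satisfies $\sup_{X_s}|\xi_s-\xi|\to0$ as $s\to0$.}
Since $X_s$ is a complex submanifold, $\xi_s$ is the orthogonal projection of $\xi$ to $TX_s$. So we must show that the distance from $\xi$ to $TX_s$ tends to zero uniformly. This does not depend on the metric of the compact manifold $Y$, and we use one induced by a projective embedding.

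Consider the smooth variety $\mathcal X=\{(x,s):x\in X_s,\ s\ne0\}\subset Y\times\C$. Let $\sigma:\mathcal X\to\C^*$ be the projection, and let $\|d\sigma\|$ be the norm of its differential on $T\mathcal X$. The variety $\mathcal X$ is invariant when the circle acts on $Y$ as above and on $\C$ by rotation in the appropriate direction. Thus $\zeta=(\xi,\pm2\pi i s)$ is tangent to $\mathcal X$. There is a vector $\zeta'\in T\mathcal X$ with
\[
d\sigma(\zeta')=d\sigma(\zeta),\qquad |\zeta'|=2\pi|s|/\|d\sigma\|.
\]
As $\zeta-\zeta'$ is tangent to $X_s$, the distance from $\xi$ to $TX_s$ is at most $|\zeta'|$.

If $|s|/\|d\sigma\|$ does not tend to zero uniformly, then for some $C'$ the semialgebraic set $\{\|d\sigma\|\le C'|\sigma|\}\subset\mathcal X$ accumulates at a point of $Y\times\{0\}$. By the curve selection lemma \cite[Proposition 8.1.13]{BCR}, there is a real analytic arc $\gamma(r)$ that starts at this point and lies in the set for small $r>0$. Along it,
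\[
|(\sigma\circ\gamma)'|\le C'\,|\sigma\circ\gamma|\,|\gamma'|.
\]
So $\log|\sigma\circ\gamma|$ is bounded as $r\to0$, which contradicts $\sigma\circ\gamma\to0$.

\smallskip
\emph{Step 3: the Hamiltonian.}
For small $\kappa>0$, choose a smooth function $\chi$ on $[0,a_M]$ that is constant near each $a_k$ and satisfies
\[
0\le\chi'\le(1-\kappa)/b_k\ \text{ on }[a_{k-1},a_k],\qquad |\chi(a_k)-k|<\eps .
\]
Put $K_s=\chi\circ\mu\circ\Phi_s$. It is $T$-invariant. For fixed $y$ we have $\mu(\Phi_s(y))\to a_{k(y)}$ as $s\to0$. So $K_s$ has the required values on $\Sigma$ when $s$ is small.

Suppose that $K_s$ is not slow for a sequence $s\to0$. A nonconstant orbit of $K_s$ of period less than one lies in a level $\mu=c$ with $\chi'(c)>0$. It is a reparametrized closed orbit of $\xi_s$ of period $\tau_s<\chi'(c)$. Pass to a subsequence along which the initial points converge to some $x\in X_0$ and $\tau_s\to\tau$. Since $\chi$ is constant near each $a_k$, there is a $k$ with
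\[
a_{k-1}<\mu(x)<a_k,\qquad \tau\le(1-\kappa)/b_k .
\]
By Step 1, the nonzero blocks of $x$ are exactly $z_{k-1}$ and $z_k$. Hence the $\xi$-orbit of $x$ is nonconstant and has minimal period $1/b_k$.

By Step 2 and Gronwall's inequality, the orbits of $\xi_s$ converge to this orbit on bounded time intervals. So the time-$\tau$ flow of $\xi$ fixes $x$, which forces $\tau=0$. The closed orbits therefore shrink to $x$. In a chart of $Y$ around $x$, the mean of $\xi_s$ over each of them is zero, and these means converge to $\xi(x)\ne0$. This contradiction shows that $K=K_s$ is slow for all small $s$.
\end{proof}

\section{Lower bounds from linear systems}\label{systems}

Proposition \ref{unit} gains one unit of oscillation for each linear system. To gain $c_j$ from the step $F_{j-1}\to F_j$, we pass to a high power of $L$ and interpolate.

\begin{theorem}\label{refined}
Let $L$ be ample, and let $\w$ be an invariant K\"ahler form such that $[\w]-c_1(L)$ is a K\"ahler class. Let $F_0,\dots,F_m$ be nonzero invariant subspaces of $H^0(X,L)$ with $\Bs F_0=\emptyset$. Suppose that they satisfy \eqref{growth} with constants $c_j>0$. Put
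\[
h(y)=\sum_{j\ge1,\ y\notin\Bs F_j}c_j .
\]
For every finite set $\Sigma\subset X$ and every $\eps>0$, there are an invariant K\"ahler form in the class $[\w]$ and an invariant Hamiltonian $H$, slow for this form, such that $|H-h|<\eps$ on $\Sigma$.
\end{theorem}

\begin{proof}
Choose a rational $\rho>0$ such that $[\w]-(1+\rho)c_1(L)$ is K\"ahler, and a small $\gamma\in(0,\frac12)$. Let $N$ be a large integer with $N\rho\in\Z$, and put $L'=L^{N(1+\rho)}$. For each $j\ge1$ we construct a block of about $(1-2\gamma)Nc_j$ subspaces of $H^0(X,L')$.

Fix $j$ and write $c=c_j$. By \eqref{growth}, $\Bs F_{j-1}\subset\Bs F_j$. Take an equivariant principalization $\pi:X'\to X$ of the product of the two base ideals \cite[Chapter 3]{KollarRes}. It is a sequence of smooth blow-ups over $\Bs F_j$. Let $D'$ and $D''$ be the fixed divisors of $F_{j-1}$ and $F_j$ on $X'$, and let $E$ be the reduced divisor underlying $D''$. Then $\pi^*L-D'$ and $\pi^*L-D''$ are nef, $D'$ is supported on $E$, and \eqref{growth} gives
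\begin{equation}\label{step}
D''-D'\ge cE .
\end{equation}
There is an effective exceptional divisor $A$ such that $-A$ is $\pi$-ample. It is supported on $E$. Choose $\lambda>0$ so small that $\rho\,\pi^*L-\lambda A$ is ample and $\lambda A\le\frac12\gamma cE$. Put
\[
D(\theta)=(1-\theta)D'+\theta D''+\lambda A,\qquad 0\le\theta\le1 .
\]
The classes $(1+\rho)\pi^*L-D(\theta)$ form a compact segment in the ample cone of $X'$. For integers $0\le k\le(1-2\gamma)Nc$ define
\[
G_k=\Bigl\lceil N\,D\Bigl(\gamma+\frac{k}{Nc}\Bigr)\Bigr\rceil ,
\]
where each coefficient is rounded up. The support of $G_k$ is $E$.

The class of $(\pi^*L'-G_k)/N$ is within $O(1/N)$ of the segment above. Fix a very ample divisor $B$ on $X'$. For large $N$ and all $k$, the divisor
\[
\pi^*L'-G_k-K_{X'}-(\dim X+1)B
\]
is ample. By Kodaira vanishing and Castelnuovo--Mumford regularity, $\pi^*L'-G_k$ is then globally generated \cite[Section 1.8]{Laz}. Consequently the invariant subspace
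\[
W_{j,k}=H^0(X',\pi^*L'-G_k)\subset H^0(X,L')
\]
has base locus $\Bs F_j$, and $v(W_{j,k})=v(G_k)$ for every valuation $v$.

List the spaces $W_{j,k}$ in lexicographic order, preceded by $H^0(X,L')$, which has no base point for large $N$. We check \eqref{mult} for this list. Within a block, \eqref{step} gives $G_{k+1}\ge G_k+E$. Since $G_k$ is supported on $E$, we get $G_{k+1}\ge(1+\delta)G_k$ for some $\delta>0$. For the last divisor $G$ of block $j$ and large $N$,
\[
G\le N D(1-\gamma)+E\le ND''-(\tfrac12N\gamma c-1)E\le ND''-E .
\]
Hence $(1+\delta)v(G)\le Nv(F_j)$ for some $\delta>0$ independent of $v$. On the other hand $D(\gamma)\ge D'$ in every block, so $v(W_{j+1,0})\ge Nv(F_j)$. The list is finite, so one $\delta$ works throughout.

Apply Proposition \ref{unit} with $\eta$ an invariant K\"ahler form in the class $N[\w]-c_1(L')$. We obtain a form in the class $N[\w]$ and a slow Hamiltonian $K$ with $|K(y)-k(y)|<1$ on $\Sigma$. Here $k(y)$ is the total size of the blocks $j$ with $y\notin\Bs F_j$, so
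\[
|k(y)-(1-2\gamma)Nh(y)|\le m .
\]
Divide the form and the Hamiltonian by $N$. The theorem follows on taking $\gamma$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Apply Theorem \ref{refined} with the trivial torus and the form $(1+\eps)\w$. Let $\Sigma$ consist of a base point of $F_1$, where $h=0$, and a point outside $\Bs F_m$, where $h=\sum c_j$. This gives $(1+\eps)\,\cHZ(X,\w)\ge\sum c_j-2\eps$ for every $\eps>0$.
\end{proof}

\section{Lower bounds from the moment graph}\label{proof}

We now prove $(1)\Rightarrow(2)$ in Theorem \ref{main}. The last two assertions of that theorem follow by taking $f=d_\w(p,\cdot)$.

After an arbitrarily small change we may assume that $f$ takes rational values, and that $|f(p)-f(q)|<\w(e)$ for every edge $e$ from $p$ to $q$. Choose a rational K\"ahler class $a$ such that $[\w]-a$ is K\"ahler, and so close to $[\w]$ that $|f(p)-f(q)|\le a(e)$ for all edges. Multiply $\w$, $a$ and $f$ by a suitable positive integer. We may then assume that $f$ is integer valued and that $a=c_1(L)$, with $L$ very ample and linearized. Let $s_p$ and $\ell_e$ be as in Sections \ref{geom} and \ref{graph}.

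Regard $\Gamma$ as a metric graph in which $e$ has length $\ell_e$. Extend $f$ affinely over each edge, so that it is $1$-Lipschitz. Let $t_0<\dots<t_m$ be the values of $f$ at the vertices, and put
\[
\Gamma_j=\{x\in\Gamma: f(x)\ge t_j\}.
\]
For a valuation $v$, let $\hat v$ be the function on $\Gamma$ that is affine on edges and equals $v(s_p)$ at each vertex $p$. Put $\varphi_j(v)=\min_{\Gamma_j}\hat v$. This minimum is attained either at a vertex of $\Gamma_j$ or at a \emph{crossing}. By a crossing we mean the point where $f=t_j$ on an edge from $p$ to $q$ with $f(p)>t_j>f(q)$.

Let $N$ be a positive common multiple of the nonzero differences $f(p)-f(q)$. Define $F_j\subset H^0(X,L^N)$ to be the span of the following eigensections:
\begin{itemize}
\item $s_p^N$, for each vertex $p$ of $\Gamma_j$;
\item $s_p^{N(1-\theta)}s_q^{N\theta}$ with $\theta=\dfrac{f(p)-t_j}{f(p)-f(q)}$, for each crossing.
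\end{itemize}
Then $v(F_j)=N\varphi_j(v)$. By Lemma \ref{chart}, $F_0$ has no base point, and a fixed point $p$ lies outside $\Bs F_j$ exactly when $f(p)\ge t_j$.

\begin{lemma}\label{key}
If $j\ge1$ and $\varphi_j(v)>0$, then $\varphi_j(v)\ge\varphi_{j-1}(v)+(t_j-t_{j-1})$.
\end{lemma}

\begin{proof}
Write $c=t_j-t_{j-1}$. Let $p$ be any vertex of $\Gamma_j$. Repeated use of Lemma \ref{descent} gives a path from $p$ to a vertex $r$ with $v(s_r)=0$, along which $\hat v$ decreases at rate at least one. Since $\varphi_j(v)>0$, the vertex $r$ is not in $\Gamma_j$, so $f(r)\le t_{j-1}$. The path therefore reaches the level $f=t_{j-1}$. As $f$ is $1$-Lipschitz, it does so only after length at least $f(p)-t_{j-1}$. Hence
\begin{equation}\label{vertex}
\varphi_{j-1}(v)\le v(s_p)-\bigl(f(p)-t_j\bigr)-c .
\end{equation}
If the minimum $\varphi_j(v)$ is attained at a vertex, this proves the lemma.

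Otherwise it is attained at a crossing $x$, on an edge from $p$ to $q$ with $f(p)>t_j$ and $f(q)\le t_{j-1}$. On this edge $\hat v$ is an affine function of $f$, say with slope $\kappa$. If $\kappa\ge1$, the point of the edge where $f=t_{j-1}$ shows that $\varphi_{j-1}(v)\le\hat v(x)-c$. If $\kappa<1$, then
\[
\hat v(x)=v(s_p)-\kappa\bigl(f(p)-t_j\bigr)\ge v(s_p)-\bigl(f(p)-t_j\bigr)\ge\varphi_{j-1}(v)+c
\]
by \eqref{vertex}.
\end{proof}

We also have $0\le\varphi_{j-1}\le\varphi_j$. So the spaces $F_j$ satisfy \eqref{growth} with $c_j=N(t_j-t_{j-1})$. Apply Theorem \ref{refined} to $L^N$ and $N\w$, with $\Sigma=X^T$. At a fixed point $p$ we have $h(p)=N(f(p)-t_0)$. Divide by $N$, add $t_0$, and apply the equivariant Moser isotopy of Section \ref{conv}. The result is a slow invariant Hamiltonian on $(X,\w)$ whose values at the fixed points are as close to $f$ as we wish. This completes the proof of Theorem \ref{main}. \qed

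\section{Computation of the Hofer--Zehnder capacity}\label{comp}

\subsection*{Sums of simplices}

Let $X$ be the toric manifold of the polytope $\Delta$ in Theorem \ref{exact}(1). A vertex of $\Delta$ has the form $\sum y_Ie_{i(I)}$, where $e_{i(I)}$ is the vertex of $\Delta_I$ that maximizes a generic linear function. The lattice length of an edge is the sum of those $y_I$ for which $i(I)$ changes along it. For the maximum and the minimum of a generic linear function, the indices $i(I)$ differ for every $I$. These two vertices are therefore at distance at least $\sum y_I$, and \eqref{diam} gives
\[
\cHZ(X)\ge\operatorname{diam}\Gamma\ge\sum y_I .
\]

Each summand with $y_I>0$ defines a morphism $\pi_I:X\to\C\PP^{|I|-1}$. We have $[\w]=\sum y_I\pi_I^*[\w_{FS}]$. The full simplex gives a birational morphism $\pi:X\to\C\PP^n$, which is an isomorphism away from the coordinate subspaces of codimension two. On this open set the $\pi_I$ are the coordinate projections. The line through two general points misses those subspaces. It lifts to a curve $C\subset X$ of area $\sum y_I$ with normal bundle $\mathcal O(1)^{\oplus(n-1)}$.

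A stable map in the class $[C]$ through the same two points projects with degree one onto that line. Hence it contains $C$, and for reasons of area it has no other nonconstant component. Since $C$ is regular,
\[
\operatorname{GW}_{[C]}([\mathrm{pt}],[\mathrm{pt}],\pi^*[\w_{FS}])=1 .
\]
Theorem \ref{Lu} gives $\cHZ(X)\le\sum y_I$.

\subsection*{Conic-connected manifolds}

Let $X\subset\C\PP^N$ be as in Theorem \ref{exact}(2), and fix $x\in X$. Let $F_0$ be the space of restrictions of linear forms, and $F_1$ the subspace of those vanishing at $x$. Since $X$ is not linear, some nonzero element of $F_1$ vanishes to order two at $x$. Let $F_2$ be its span. The base ideal of $F_1$ is the maximal ideal of $x$. So for each valuation $v$, either $v(F_1)=0$ or $v(F_2)\ge2v(F_1)\ge v(F_1)+1$. Thus \eqref{growth} holds with $c_1=c_2=1$, and $\cHZ(X)\ge2$.

Now suppose that two general points $x,y$ lie on a conic in $X$. They do not lie on a line in $X$, because $X$ is not linear. So every stable map of degree two through $x$ and $y$ is a smooth conic, or a pair of lines with one of the two points on each. Every component passes through a general point and is therefore free \cite[Section II.3]{KollarRat}. By generic smoothness, these maps form a compact manifold of the expected dimension in each homology class.

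Choose a class $\beta$ for which this manifold is nonempty, and let $e$ be its complex dimension. The manifold maps finitely to the Chow variety, where meeting a linear subspace of codimension two defines an ample divisor. By Kleiman's transversality theorem, $e$ general such subspaces cut out a nonempty transverse finite set. Writing $u=[\w_{FS}]|_X$, we conclude that
\[
\operatorname{GW}_\beta([\mathrm{pt}],[\mathrm{pt}],u,\underbrace{u^2,\dots,u^2}_{e})>0 .
\]
Theorem \ref{Lu} gives $\cHZ(X)\le2$. This completes the proof of Theorem \ref{exact}. \qed

\begin{rk}\label{strict}
The Hirzebruch surface $\mathbb F_4$ has a moment trapezoid with sides of lattice lengths $b$, $a$, $b+4a$, $a$. Its moment graph has diameter $b+2a$. The surface is symplectomorphic to a product of two spheres of areas $a$ and $b+2a$, so its capacity is at least $b+3a$. Hence \eqref{diam} can be strict. In particular, the upper bound by the diameter in \cite{Caviedes} does not extend from coadjoint orbits to all the manifolds of Theorem \ref{main}.
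\end{rk}

\end{document}
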